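# Hadwiger numbers of starlike disks: an upper bound of twelve and a disk with nine neighbours

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a starlike disk in the plane can be touched by at most 12 pairwise nonoverlapping translates of itself. The best previous bound was 35. We also construct a starlike polygon touched by 9 such translates. This disproves the conjecture of A. Bezdek, K. Kuperberg and W. Kuperberg that the maximum is 8.

## 1. Introduction

A *disk* is a subset of $\mathbb R^2$ homeomorphic to the closed unit disk. It is *starlike* if it contains the segments joining some fixed point to all of its points. Two disks *touch* if they intersect but their interiors do not. The *Hadwiger number* $H(S)$ is the largest number of pairwise nonoverlapping translates of $S$ that touch $S$.

Grünbaum [5] showed that $H=8$ for parallelograms and $H=6$ for all other convex disks. Cheong and Lee [4] showed that $H$ is unbounded on arbitrary disks. A. Bezdek, K. Kuperberg and W. Kuperberg [2] conjectured that $H(S)\le 8$ for every starlike disk; see also [3]. For starlike disks, A. Bezdek [1] proved $H(S)\le75$, and Lángi [7] improved this to $H(S)\le35$. To our knowledge, this has remained the best general bound. Lángi [6] also proved $H(S)\le12$ when $S$ is, in addition, centrally symmetric.

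We prove the following two results.

**Theorem 1.** *Every starlike disk $S$ satisfies $H(S)\le12$.*

**Theorem 2.** *There is a starlike polygon $S$ with $H(S)\ge9$.*

Thus the conjecture is false, and the largest Hadwiger number of a starlike disk lies between 9 and 12. We do not determine its exact value.

Besides the finiteness of $H(S)$ and standard plane topology, we use one known result.

**Lemma A** (Lángi [7, Lemma 1]). *Let $S$ be a disk starlike about the origin. Let $S+x$, $x\in X$, be $H(S)$ pairwise nonoverlapping translates touching $S$. Then $0\in\operatorname{int}\operatorname{conv}X$, and $X$ lies on the boundary of $\operatorname{conv}X$.*

Section 2 proves Theorem 2. Sections 3–6 prove Theorem 1.

## 2. A starlike polygon with nine neighbours

Put
$$
\begin{gathered}
t_1=(93,-16),\quad t_2=(38,8),\quad t_3=(46,40),\quad t_4=(32,37),\\
t_5=(-32,37),\quad t_6=(-46,40),\quad t_7=(-38,8),\quad t_8=(-93,-16),\\
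t_9=(-16,-28),\quad t_{10}=(0,-47),\quad t_{11}=(16,-28),
\end{gathered}
$$
and let $T=\bigcup_i[0,t_i]$. The polygon will be a slight thickening of $T$. The nine translation vectors, in cyclic order, are
$$
\begin{gathered}
(186,0),\ (139,56),\ (32,84),\ (-62,68),\ (-131,24),\\
(-131,-24),\ (-62,-68),\ (32,-84),\ (139,-56).
\end{gathered}
$$

Call a vector $e$ *admissible* if, whenever $[0,t_i]$ meets $e+[0,t_j]$, we have $i\ne j$ and the two segments meet only in the common endpoint $t_i=e+t_j$. Since $T$ is symmetric in the vertical axis, admissibility does not depend on the signs of the coordinates of $e$.

**Claim.** *The nine vectors and their pairwise differences are admissible.*

*Proof.* Up to signs of coordinates, the differences of nonconsecutive vectors are
$$
\begin{gathered}
(154,84),\ (201,12),\ (163,60),\ (69,92),\ (0,112),\\
(248,68),\ (270,32),\ (163,108),\ (0,136),\ (107,140),\\
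(317,24),\ (270,80),\ (94,152),\ (201,124),\ (0,168).
\end{gathered}
$$
Each has ordinate greater than 87 or coordinate sum greater than 195. On $T$, the ordinate ranges over $[-47,40]$ and the coordinate sum over $[-109,86]$. Hence $T\cap(T+e)=\emptyset$ for these vectors.

Up to signs, ten vectors remain. They label the rows of Table 2. Write $\Delta_{ij}=|\det(t_i,t_j)|$ and $h_i=\det(e,t_i)$.

*Table 1. The numbers $\Delta_{ij}$ (row $i$, column $j$).*

| | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|
| 1 | 1352 | 4456 | 3953 | 2929 | 2984 | 136 | 2976 | 2860 | 4371 | 2348 |
| 2 | | 1152 | 1150 | 1662 | 1888 | 608 | 136 | 936 | 1786 | 1192 |
| 3 | | | 422 | 2982 | 3680 | 1888 | 2984 | 648 | 2162 | 1928 |
| 4 | | | | 2368 | 2982 | 1662 | 2929 | 304 | 1504 | 1488 |
| 5 | | | | | 422 | 1150 | 3953 | 1488 | 1504 | 304 |
| 6 | | | | | | 1152 | 4456 | 1928 | 2162 | 648 |
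| 7 | | | | | | | 1352 | 1192 | 1786 | 936 |
| 8 | | | | | | | | 2348 | 4371 | 2860 |
| 9 | | | | | | | | | 752 | 896 |
| 10 | | | | | | | | | | 752 |

*Table 2. The numbers $h_i$ (row $e$, column $i$).*

| $e$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| (186,0) | **−2976** | 1488 | 7440 | 6882 | 6882 | 7440 | 1488 | **−2976** | −5208 | −8742 | −5208 |
| (139,56) | −7432 | −1016 | **2984** | 3351 | 6935 | 8136 | 3240 | **2984** | −2996 | −6533 | −4788 |
| (32,84) | −8324 | −2936 | −2584 | **−1504** | 3872 | 5144 | 3448 | 7300 | 448 | **−1504** | −2240 |
| (62,68) | −7316 | −2088 | **−648** | 118 | 4470 | 5608 | 3080 | 5332 | **−648** | −2914 | −2824 |
| (131,24) | −4328 | **136** | 4136 | 4079 | 5615 | 6344 | 1960 | **136** | −3284 | −6157 | −4052 |
| (47,56) | −5960 | −1752 | −696 | −53 | 3531 | **4456** | 2504 | **4456** | −420 | −2209 | −2212 |
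| (107,28) | −4316 | −208 | 2992 | 3063 | 4855 | 5568 | 1920 | 892 | −2548 | −5029 | −3444 |
| (94,16) | −2992 | 144 | 3024 | 2966 | 3990 | 4496 | 1360 | −16 | −2376 | −4418 | −2888 |
| (69,44) | −5196 | −1120 | 736 | 1145 | 3961 | 4784 | 2224 | 2988 | −1228 | −3243 | −2636 |
| (0,48) | −4464 | −1824 | −2208 | −1536 | 1536 | 2208 | 1824 | 4464 | 768 | 0 | −768 |

Suppose $[0,t_i]$ meets $e+[0,t_j]$, so that $e=\alpha t_i-\beta t_j$ with $\alpha,\beta\in[0,1]$.

If $i=j$, then $h_i=0$ and $|e|\le|t_i|$. The only zero in Table 2 has $|e|=48>47=|t_{10}|$, so this does not occur.

If $i\ne j$, then $h_i=\beta\det(t_i,t_j)$ and $h_j=\alpha\det(t_i,t_j)$. Therefore
$$h_ih_j\ge0\qquad\text{and}\qquad\max(|h_i|,|h_j|)\le\Delta_{ij}.\tag{1}$$
Comparing the tables shows that (1) holds only for the six bold pairs. (Entries of absolute value above 4456 may be skipped.) In those six cases $e$ equals, respectively,
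$$t_1-t_8,\quad t_3-t_8,\quad t_4-t_{10},\quad t_3-t_9,\quad t_2-t_8,\quad t_6-t_8.$$
As every $\Delta_{ij}$ is nonzero, $\alpha=\beta=1$. ∎

*Proof of Theorem 2.* Let $C_i=\operatorname{conv}(\{t_i\}\cup[-\varepsilon,\varepsilon]^2)$ and $S=\bigcup_iC_i$. This polygon is starlike about $0$. Its radial function is positive and continuous, so it is a disk.

Let $e$ be admissible. If $[0,t_i]$ and $e+[0,t_j]$ are disjoint, then so are $C_i$ and $e+C_j$ for small $\varepsilon$. Otherwise the two segments leave their common endpoint in different directions. Then $C_i$ and $e+C_j$ lie in cones with that apex, around those directions, whose angles tend to zero with $\varepsilon$. For small $\varepsilon$ they therefore meet only at the apex.

Hence, for small $\varepsilon$, the polygon $S$ and its nine translates are pairwise nonoverlapping. Each translation vector has the form $t_i-t_j$, by the first five identities above and symmetry. So each translate touches $S$. ∎

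## 3. Free vectors

From now on, $S$ is an arbitrary disk starlike about $0$. The origin may be a boundary point. Put $U=\operatorname{int}S$ and $D=U-U$. Call a vector *free* if it is not in $D$. Thus $e$ is free exactly when $S$ and $S+e$ do not overlap.

The set $U$ is connected and has closure $S$, so
$$D=S-U=U-S.$$
Also $tU\subset U$ for $0<t\le1$. Hence $D=-D$ and $tD\subset D$ for $0\le t\le1$.

We will need to push radial segments into $U$. Let $\varphi$ be a homeomorphism from $S$ onto the closed unit disk. For $u\in S$ and small $\delta>0$, set
$$\gamma_u(s)=\varphi^{-1}\big((1-\delta(1-s))\,\varphi(su)\big),\qquad0\le s\le1.$$
All these paths start at the same point $o'\in U$. They satisfy $\gamma_u(1)=u$ and $\gamma_u(s)\in U$ for $s<1$. As $\delta\to0$, $\gamma_u(s)$ tends uniformly to $su$.

Part (a) of the next lemma expresses the fact, also used in [7], that crossing radial segments force an overlap.

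**Lemma 1.**

(a) *If $p\in S$ and $r\in-S$ are linearly independent, then $sp+tr\in D$ for all $s,t\in[0,1)$. Also $su\in D$ for all $u\in S\cup(-S)$ and $s\in[0,1)$.*

(b) *Let $0\ne u\in S$ and $0<s<1$. If $r,r'\in-S$ lie strictly on opposite sides of the line $\mathbb Ru$, then $r+su$ and $r'+su$ are not both free.*

(c) *If $p,q\in S$ are independent and free, then the open cone they span contains no point of $-S$.*

*Proof.* We first show that for each nonzero $u\in S$ there is an open half-plane $H_u$, bounded by $\mathbb Ru$, with the following property: for every $s\in(0,1)$, we have $su+\zeta\in U$ for all sufficiently small $\zeta\in H_u$.

If $\gamma_u(s)\in\mathbb Ru$ for values $s<1$ arbitrarily close to 1, then the open segment $(0,u)$ lies in $U$, and either half-plane works. Otherwise $\gamma_u$ approaches $u$ within one open half-plane $H_u$. The directions of the points of any terminal arc then cover an interval ending at the direction of $u$. Since $tU\subset U$, for each $s'<1$ the set $U$ contains an open sector of radius $s'|u|$ in $H_u$ adjacent to $[0,u]$. This gives the property.

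(a) For $0\ne u\in S$ and $0\le s<1$, take $0<\theta<1-s$ and a small $\zeta\in H_u$. Then $su=((s+\theta)u+\zeta)-(\theta u+\zeta)\in D$. This proves the second assertion, and the first when $st=0$. If $s,t>0$, take a small $\zeta\in H_p\cap H_{-r}$. Then $sp+tr=(sp+\zeta)-(-tr+\zeta)\in D$.

(b) One of the two vectors, say $r$, lies in $H_u$. For small $\theta>0$ we get $r+su=(su+\theta r)+(1-\theta)r\in U-S$.

(c) If $-\lambda p\in U$ with $\lambda\ge0$, then $(1+\lambda)p\in D$, and so $p\in D$. Thus $U$ misses the closed rays from $0$ through $-p$ and $-q$. Since $U$ is connected and has $p$ in its closure, it misses the open convex cone between these rays. So does $S$. ∎

Write $\Pi(a,b)=\{sa+tb:0\le s,t\le1\}$.

**Lemma 2.** *Let $x=p+r$ and $z=p'+r'$ be independent, where $p,p'\in S$ and $r,r'\in-S$. Suppose that $y\in\operatorname{int}\Pi(x,z)$ and that $y$, $y-x$, $y-z$ are free. Then*
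$$x+z-y\in\Pi(r,p')\cap\Pi(p,r').$$

*Proof.* By symmetry it suffices to show that $y\in C:=x+z-\Pi(r,p')$. Suppose not.

For each vertex $c$ of $\Pi(x,z)$, let $\Omega_c$ be the complement of the ray $\{y+\lambda(y-c):\lambda\ge0\}$. It is open and simply connected, omits $y$, and contains the two sides of $\Pi(x,z)$ at $c$. For $c\in\{0,x,z\}$ we have $c+D\subset\Omega_c$, because $y-c$ is free. The compact convex set $C$ contains $x+z$ but not $y$, so it lies in $\Omega_{x+z}$.

Put $q=-r$ and $q'=-r'$. Define four maps on $[0,1]^2$:
$$
\begin{aligned}
\Phi_0(s,t)&=\gamma_p(s)-\gamma_{q'}(t),&\Phi_x(s,t)&=x+\gamma_q(s)-\gamma_{q'}(t),\\
\Phi_z(s,t)&=z+\gamma_p(s)-\gamma_{p'}(t),&\Phi_{x+z}(s,t)&=x+z+\gamma_q(s)-\gamma_{p'}(t).
\end{aligned}
$$
For small $\delta$, the image of $\Phi_{x+z}$ is close to $C$ and hence lies in $\Omega_{x+z}$. For the other three maps, $\Phi_c(s,t)\in c+D$ unless $(s,t)=(1,1)$. At $(1,1)$ all four maps equal $p+r'\in C$. So all four omit $y$.

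On $s=1$ we have $\Phi_0=\Phi_x$ and $\Phi_z=\Phi_{x+z}$. On $t=1$ we have $\Phi_0=\Phi_z$ and $\Phi_x=\Phi_{x+z}$. The maps therefore glue to a map of a larger square into $\mathbb R^2\setminus\{y\}$. Its boundary loop passes through $0,x,x+z,z$ and is null-homotopic. We show that this loop is homotopic to the boundary of $\Pi(x,z)$, which is a contradiction.

Consider the part of the loop from $c$ to $c+x$, where $c\in\{0,z\}$. It runs inside $\Omega_c$ to the point $c+p-o'$, and then inside $\Omega_{c+x}$. Replace these two halves by the paths
$$c+p-\gamma_p(1-s)\qquad\text{and}\qquad c+p-\gamma_q(s)=c+x+q-\gamma_q(s),$$
which have the same endpoints. The first lies in $c+D$. The second lies in $x+D$ if $c=0$, and is close to $C$ if $c=z$. So the replacements take place within $\Omega_c$ and $\Omega_{c+x}$, and preserve the homotopy class. The whole new path lies in $(c+D)\cup\{c+x\}\subset\Omega_c$. It is therefore homotopic to the segment $[c,c+x]$.

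For the part from $c$ to $c+z$, where $c\in\{0,x\}$, the same argument applies with the paths
$$c+\gamma_{q'}(1-t)-q'\qquad\text{and}\qquad c+\gamma_{p'}(t)-q'=c+z+\gamma_{p'}(t)-p'.$$
This completes the proof. ∎

## 4. Four consecutive neighbours

Fix $X$ as in Lemma A. Then $X\subset S-S$. All elements of $X$ are free, as are all differences of distinct elements. Order $X$ counterclockwise along the boundary of its convex hull. An *edge* is a step $x\to x'$ between consecutive points, and its vector is $x'-x$.

Call four consecutive points $x,y_1,y_2,z$ of $X$ a *short chain* if $\det(x,z)>0$ and all three edge vectors lie in the open cone spanned by $z$ and $-x$. Since these vectors sum to $z-x$, the points $y_1,y_2$ then lie in $\operatorname{int}\Pi(x,z)$.

**Lemma 3.** *For a short chain, put $e=y_1-y_2$ and $u_k=x+z-y_k$ for $k=1,2$. Then $e\in S\cup(-S)$. Moreover, $u_1,u_2$ both lie in $S$ or both lie in $-S$.*

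*Proof.* Choose positively oriented coordinates with $e=(1,0)$, and let $h$ denote the ordinate. The cone condition gives $h(x),h(z)>0$. The points $u_1$ and $u_2=u_1+e$ lie in $\operatorname{int}\Pi(x,z)$ at a common height $\eta$. The line through $y_1,y_2$ supports $\operatorname{conv}X$, so $h(y_k)\ge h(x),h(z)$. Hence
$$0<\eta\le\min(h(x),h(z)).$$

Write $x=p+r$ and $z=p'+r'$ as in Lemma 2. That lemma gives
$$u_1,u_2\in\Pi(p,r')\cap\Pi(r,p').$$
Let $L$ be the line $h=\eta$. We claim:

$(\ast)$ No point of $\Pi(p,r)\cap L$ is to the left of $u_2$, and no point of $\Pi(p',r')\cap L$ is to the right of $u_1$.

The point $(\eta/h(x))(p+r)$ lies on $L$ strictly to the right of $u_2$. If $\Pi(p,r)\cap L$ also had a point to the left of $u_2$, a convex combination would give $u_2=sp+tr$ with $s,t\in(0,1]$. Here $p,r$ would be independent, since $u_2$ is not parallel to $x$. Lemma 1(a) would then put $y_2-z=x-u_2$ in $D$, which is false. The other half of $(\ast)$ is symmetric.

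Two symmetries are available. Replacing $S$ by $-S$ exchanges $p$ with $r$ and $p'$ with $r'$. Reflection in the vertical axis exchanges the roles of $x$ and $z$, and of $u_1$ and $u_2$.

*Case 1: $p,r,p',r'$ all have positive height.* Suppose first that $h(p)\le h(p')$. Write $u_2=sp+tr'$ with $s,t\in[0,1]$, and put $s'=s\,h(p)/h(p')\le s$. The point $m=s'p'+tr'$ lies in $\Pi(p',r')\cap L$. By $(\ast)$,
$$sp-s'p'=u_2-m=\lambda e\qquad\text{with }\lambda\ge1.$$
In particular $p,p'$ are independent. Since $e$ is free, Lemma 1(a) forces $s=\lambda=1$. Thus $u_1=m$, and
$$y_1-x=z-u_1=(1-s')p'+(1-t)r'.$$
This vector is free, $s'>0$, and $p',r'$ are independent because $u_1$ is not parallel to $z$. Lemma 1(a) forces $t=0$. So $u_2$ is parallel to $p$, and $u_1$ is parallel to $p'$.

By reflection, the same conclusion holds when $h(p')\le h(p)$. Replacing $S$ by $-S$ shows that $u_2$ is also parallel to $r$. Then it is parallel to $x$, a contradiction.

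*Case 2: one of the four heights is nonpositive.* By symmetry assume $h(p)\le0$. Again write $u_2=sp+tr'$ with $s,t\in[0,1]$. Then $h(r)\ge h(x)\ge\eta$ and $t\,h(r')\ge\eta$. Put
$$\sigma=\eta/h(r)\in(0,1],\qquad\sigma'=\eta/h(r')\in(0,t].$$
By $(\ast)$, $\sigma r-\sigma'r'=\lambda e$ with $\lambda\ge1$. So $r,r'$ are independent, and Lemma 1(a) forces $\lambda=1=\max(\sigma,\sigma')$. Consequently $u_2=\sigma r$ and $u_1=\sigma'r'$, and both lie in $-S$.

Now $e=sp+(t-\sigma')r'$ with $0\le t-\sigma'<1$. The vectors $p,r'$ are independent, since $e$ is not parallel to $r'$. Lemma 1(a) gives $s=1$.

If $\sigma'=1$, then $t=\sigma'$. If $\sigma=1$, then $h(r)=h(x)$, so $h(p)=0$, and comparing heights again gives $t=\sigma'$. In both cases $e=p\in S$. ∎

## 5. An extremal coordinate system

We use the classical device of a basis of maximal determinant (an Auerbach basis), together with a rule for breaking ties. Among all pairs $v\in S$, $w\in-S$ maximizing $\det(v,w)$, choose one enclosing the smallest angle. Such a pair exists by compactness. Apply a linear map so that
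$$v=(1,0),\qquad w=(0,1).$$

Let $Q_1$ be the **closed** first quadrant and $Q_2$ the **open** second quadrant. Put $Q_3=-Q_1$ and $Q_4=-Q_2$.

Any two points of $S\cup(-S)$ have determinant at most 1 in absolute value. This gives:

**(F1)** $S\subset[-1,1]^2$ and $X\subset[-2,2]^2$. Also $|\det(x,u)|\le2$ for $x\in X$ and $u\in S\cup(-S)$.

Minimality of the angle gives:

**(F2)** For $\tau>0$, we have $(1,\tau)\notin S$ and $(\tau,1)\notin-S$. Consequently, if both coordinates of a point of $X$ are at least 1, then both are less than 2.

For the consequence, write the point as $p+r$ with $p\in S$ and $r\in-S$. If its abscissa is 2, then $p$ and $r$ both have abscissa 1. So $p$ has ordinate at most 0, $r$ has ordinate less than 1, and the point has ordinate less than 1. The other coordinate is symmetric.

Lemma 1(a), applied to $v$ and $w$, gives:

**(F3)** Every free vector in $Q_1$ has a coordinate at least 1.

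Two symmetries preserve these facts. We may replace $X$ by $-X$, keeping $S$. We may also reflect both $S$ and $X$ by
$$R:(\xi,\eta)\mapsto(-\eta,-\xi).$$
This exchanges $v$ and $-w$, exchanges $Q_1$ and $Q_3$, preserves $Q_2$ and $Q_4$, and reverses the cyclic order.

**Lemma 4.** *Let $(\alpha,\rho)\in-S$. If $(-s,t)$ is free, with $0<s<\alpha$ and $t>0$, then $t\ge1-\rho s/\alpha$.*

*Proof.* Put $q=(-\alpha,-\rho)\in S$ and $\mu=t+\rho s/\alpha$. Then $(-s,t)=(s/\alpha)q+\mu w$, so Lemma 1(a) excludes $0\le\mu<1$.

If $\mu<0$, then $\rho<0$ and $\lambda:=t/|\rho|<s/\alpha$. Now $(-s,t)=\lambda q+(s-\lambda\alpha)(-v)$ with both coefficients in $(0,1)$. Lemma 1(a) excludes this too. ∎

Of two independent vectors in the same quadrant, call the one making the smaller angle with the horizontal axis *flatter*, and the other *steeper*.

**Lemma 5.** *Let $f,g$ be independent free vectors with $f+g\in S-S$, both in $Q_1$ or both in $Q_2$. Then the flatter one has abscissa of absolute value at least 1, and the steeper one has ordinate at least 1.*

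*Proof.* By the symmetry $R$ it suffices to prove the first assertion. Let $f$ be the flatter vector.

In the case of $Q_2$, reflect $S$ in the horizontal axis and $f,g$ in the vertical axis. The vectors remain free, their sum remains in $S-S$, and still $v\in S\subset[-1,1]^2$. Thus in both cases we may write $f=(f_1,f_2)$ and $g=(g_1,g_2)$ with nonnegative coordinates and $\det(f,g)>0$. Either $g_1>0$ or (F2) is available.

Suppose $f_1<1$. Then $f_2>0$ by Lemma 1(a), and $g_2>0$ since $\det(f,g)>0$. Write $f+g=p+r$ with $p\in S$ and $r\in-S$. The broken line from $0$ through $p$ to $f+g$ meets the horizontal line through $g$ at a point $m=g+\lambda v$.

The segment $[0,f+g]$ meets that line strictly to the right of $g$. If $\lambda<0$, it follows that $g\in\operatorname{int}\Pi(p,r)\subset D$. Hence $\lambda\ge0$.

The abscissa of $m$ is at most $\max(1,f_1+g_1)\le1+g_1$. It can equal $1+g_1$ only if $g_1=0$ and $m=p=(1,g_2)$, which (F2) excludes. Hence $\lambda<1$.

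If $m=sp$ with $s<1$, then $g=sp-\lambda v\in D$. If $m=f+g-tr$ with $t<1$, then $f=\lambda v+tr\in D$. Both are impossible, so $m=p$. This means
$$-g=-p+\lambda v,\qquad f=r+\lambda v.$$
The points $-p,r\in-S$ lie strictly on opposite sides of the horizontal axis. By Lemma 1(b), $\lambda=0$. But then $g$ and $-f$ are free points of $S$, and the open cone they span contains $-v\in-S$. This contradicts Lemma 1(c). ∎

## 6. Proof of Theorem 1

Let $\psi$ denote the direction angle of an edge. If its endpoints have polar angles $\theta<\theta'$, then $\theta'<\psi<\theta+\pi$. By convexity, $\psi$ is nondecreasing along $X$. An edge is *in* a quadrant if both its endpoints are. Put $N_j=|X\cap Q_j|$.

### Step 1. Edges in $Q_1$

Call an edge in $Q_1$

- *outgoing* if $0<\psi\le\pi/2$,
- *transverse* if $\pi/2<\psi<\pi$,
- *incoming* if $\pi\le\psi<3\pi/2$.

The types occur in this order. We use the same names in $Q_3$, via $X\mapsto-X$.

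For an incoming edge $c\to c'$, apply Lemma 5 to the flatter vector $c-c'$ and the steeper vector $c'$. The abscissa drops by at least 1, and $c'$ has ordinate at least 1. By (F2),
$$\text{an incoming edge in }Q_1\text{ starts in }[1,2)^2.\tag{2}$$
Two incoming edges would require a starting abscissa of at least 2, so there is at most one. Symmetrically, there is at most one outgoing edge, and it ends in $[1,2)^2$.

Next we show:
$$\text{no short chain in }Q_1\text{ has a transverse middle edge.}\tag{3}$$
For such a chain, the points $u_1,u_2$ of Lemma 3 lie in the open first quadrant, and $u_1-u_2=(-s,t)$ with $s,t>0$. By symmetry assume both lie in $-S$. Write $u_2=(\alpha,\rho)$, so that $s<\alpha$ and $\rho>0$. Lemma 4 gives $t>1-\rho$. Thus $u_1$ has ordinate greater than 1, contrary to (F1). This proves (3).

Three transverse edges would form a short chain. Hence there are at most two.

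### Step 2. Two transverse edges followed by an incoming edge

Suppose $c_{-2}\to c_{-1}\to c_0$ are transverse edges in $Q_1$, and $c_0\to c_1$ is incoming. Write
$$c_0=(a,b),\qquad c_{-2}=(a',b')=p+(\alpha,\rho),$$
with $p\in S$ and $(\alpha,\rho)\in-S$. By (2) and (F1), $1\le a<a'\le1+\alpha$. So $0<\alpha\le1$, and
$$0<\lambda:=\frac{a'-a}{\alpha}\le1-\frac{a-1}{\alpha}\le2-a\le1.$$
Each transverse edge therefore has horizontal length less than $\alpha$. Applying Lemma 4 to both and adding gives $b-b'\ge2-\rho\lambda$. We have $\rho<1$ by (F2), and $b<2$ by (2). Therefore
$$b>a+b'\qquad\text{and}\qquad\rho>0.\tag{4}$$
In particular $b'<1$, so $Q_1$ has no outgoing edge in this situation.

### Step 3. Edges in $Q_2$

An edge in $Q_2$ has $\pi/2<\psi<2\pi$.

- If $\psi\le5\pi/4$, the abscissa drops by at least 1. For $\psi<\pi$, apply Lemma 5 to the initial point and the edge vector. Otherwise use (F3).
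- If $\psi>5\pi/4$, the ordinate drops by at least 1. For $\psi>3\pi/2$, apply Lemma 5 to the terminal point and the negative of the edge vector. Otherwise use (F3).

Edges of the first kind precede those of the second. Since $X\cap Q_2\subset[-2,0)\times(0,2]$, there is at most one of each kind. Hence $N_2\le3$. If $N_2=3$, both kinds occur, and the middle point has abscissa less than $-1$ and ordinate greater than 1.

We claim:
$$\text{if }N_2=3,\text{ then }Q_1\text{ has no incoming edge and }Q_3\text{ has no outgoing edge.}\tag{5}$$
By the symmetry $R$ it suffices to consider an incoming edge $c_0\to c_1$ in $Q_1$. Write $c_0=(a,b)$, and let $c_2,c_3,c_4$ be the points in $Q_2$.

The three edges from $c_0$ to $c_3$ have directions in $[\pi,5\pi/4]$. The last of them has horizontal length at least 1 and vertical length less than $b-1$. Its slope is thus less than $b-1\le b/2\le b/a$. So $c_0,c_1,c_2,c_3$ is a short chain. But $u_1=c_3+(c_0-c_1)$ has ordinate greater than 1, contradicting Lemma 3 and (F1). This proves (5).

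### Step 4. Reduction to one pattern

For $j=1,3$, let $I_j,O_j\in\{0,1\}$ be the numbers of incoming and outgoing edges in $Q_j$. Define
$$K_j=N_j-I_j-O_j,\qquad W_2=I_1+N_2+O_3,\qquad W_4=I_3+N_4+O_1.$$
Then $|X|=K_1+K_3+W_2+W_4$. The preceding steps show the following.

- $K_j\le3$, with equality only if $Q_j$ has two transverse edges.
- If $I_j=O_j=1$, then $K_j\le2$.
- $W_2\le4$, with equality only if $N_2=2$ and $I_1=O_3=1$. The analogous statement holds for $W_4$.

Suppose $|X|\ge13$. Then one of $W_2,W_4$ equals 4, and we may assume $W_2=4$. If also $W_4=4$, then $K_1,K_3\le2$ and $|X|\le12$. Hence $W_4=K_1=K_3=3$. It follows that $O_1=I_3=0$ and $N_4=3$.

This pattern is preserved by $R$, which changes the direction of the single edge in $Q_2$ from $\psi$ to $5\pi/2-\psi$. We may therefore assume that this edge has $\psi\le5\pi/4$.

### Step 5. Excluding the pattern

Label the consecutive points as
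$$c_{-5},c_{-4},c_{-3}\in Q_4,\qquad c_{-2},c_{-1},c_0,c_1\in Q_1,\qquad c_2,c_3\in Q_2.$$
Step 2 applies, and we keep its notation.

The three edges from $c_0$ to $c_3$ have directions in $[\pi,5\pi/4]$, and $b>a$ by (4). So $c_0,c_1,c_2,c_3$ is a short chain. By Lemma 3, $e=c_1-c_2$ lies in $S\cup(-S)$. By (F1) and (F3),
$$e=(1,\tau)\qquad\text{with }0\le\tau\le1.$$

*Case $e\in S$.* By (F2), $\tau=0$. So $v$ is free, and the edge $c_0\to c_1$ has direction $\pi$.

Suppose $b'=0$. Since $\rho>0$, the vectors $p$ and $(\alpha,\rho)$ are independent. As $a'>1$, Lemma 1(a) gives $v=(p+(\alpha,\rho))/a'\in D$, a contradiction.

Hence $b'>0$. Then $c_{-2},c_{-1},c_0,c_1$ is a short chain with a transverse middle edge, contradicting (3).

*Case $e\in-S$.* Write $c_{-4}=(A,-B)$. By Step 3 applied to $-X$, we have $A>1$. Moreover, the edge $c_{-4}\to c_{-3}$ raises the ordinate by at least 1 and has direction greater than $\pi/4$.

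The following three edges, from $c_{-3}$ to $c_0$, thus have directions in $(\pi/4,\pi)$. Any of them with $\psi\le\pi/2$ raises the ordinate by at least 1, by (F3). The others are consecutive, end at $c_0$, and number at least two. Their horizontal lengths $s$ are positive and sum to at most $2-a\le1$, so each is less than 1. By Lemma 4 applied to $(1,\tau)\in-S$, each of these edges raises the ordinate by at least $1-\tau s$.

Adding over all four edges gives $b+B\ge4-\tau$. Since $b<2$, we obtain
$$\det(c_{-4},e)=A\tau+B\ge\tau+B>2,$$
contrary to (F1).

Both cases are impossible. Therefore $H(S)=|X|\le12$. ∎
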